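\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\MC}{\mathsf{C}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\He}[1]{{\rm Hess}(#1)}
\newcommand{\Id}{{\rm Id}_n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Remainder terms in the dimensional logarithmic Sobolev\\ and Talagrand inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We add remainder terms, with a universal constant, to the dimensional logarithmic Sobolev and Talagrand inequalities of Bolley, Gentil and Guillin. The remainders measure the cost of splitting a measure into pieces which are close to an explicit exponential family. They are equivalent to the whole gap, up to a universal factor, in the Talagrand inequality for every uniformly log-concave reference measure, and in the logarithmic Sobolev inequality for the Gaussian measure. This answers questions of Eldan, Lehec and Shenfeld and of Mikulincer on Gaussian mixtures, and gives dimension-free stability in Hellinger distance under the Bakry-\'Emery condition.
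\end{abstract}

\section*{Introduction}

Our subject is the size of the gap in two classical inequalities. Throughout, $\mu$ is a probability measure on $\R^n$ with density $e^{-V}$, where $V$ is $\mathcal C^2$ and $\He V\ge R\,\Id$ for some $R>0$. The standard Gaussian measure $\gamma$, with $R=1$, is the model case. For a probability measure $\nu=f\mu$ set
$$
H(\nu|\mu)=\int\log f\,d\nu,\qquad I(\nu|\mu)=\int|\nabla\log f|^2\,d\nu ,
$$
and let $W_2$ be the quadratic Wasserstein distance. The two inequalities are as follows (see~\cite{BGL}).
\begin{itemize}
\item The logarithmic Sobolev inequality: $H(\nu|\mu)\le\frac1{2R}\,I(\nu|\mu)$.
\item The Talagrand inequality: $\frac R2\,W_2^2(\nu,\mu)\le H(\nu|\mu)$.
\end{itemize}

F. Bolley, I. Gentil and A. Guillin~\cite[Cor.~1.4 and Th.~2.1]{BGG} sharpened both by taking the dimension into account. For $s>0$ let
\begin{align*}
L_s(\nu)&=n(s-1-\log s)+\frac1{2R}\int\big|(1-s)\nabla V+s\nabla\log f\big|^2d\nu-H(\nu|\mu),\\
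T_s(\nu)&=F_s(\nu)-\frac R2W_2^2(\nu,\mu),\\
F_s(\nu)&=sH(\nu|\mu)+(1-s)\big(\nu(V)-\mu(V)\big)+n(1-s+s\log s).
\end{align*}
Thus $L_1$ and $T_1$ are the deficits in the classical inequalities, and the results of~\cite{BGG} say that $L_s\ge0$ and $T_s\ge0$ for every $s$. The function $s\mapsto T_s(\nu)$ is minimal at
\begin{equation}\label{lambda}
\lambda=\exp\Big[\frac1n\big(\nu(V)-\mu(V)-H(\nu|\mu)\big)\Big],
\end{equation}
and the dimensional Talagrand inequality is stated in~\cite{BGG} as $T_\lambda(\nu)\ge0$, that is,
\begin{equation}\label{bgg}
\frac R2W_2^2(\nu,\mu)\le\nu(V)-\mu(V)+n-n\lambda .
\end{equation}

Several other refinements are known. In the Gaussian case the number $s$ may be replaced by a matrix. This gives A. Dembo's inequality (see~\cite[Th.~1]{ELS}) and the intrinsic dimensional inequalities of A. Eskenazis and Y. Shenfeld~\cite{ES}. G. Aishwarya and L. Rotem~\cite{AR} have stronger bounds for even, strongly log-concave $\nu$. D. Cordero-Erausquin~\cite{CE} bounds $T_1$ from below in terms of the distance $W_1$. For $\mu=\gamma$, J. Dolbeault, M. Esteban, A. Figalli, R. Frank and M. Loss~\cite{DEFFL} proved that $L_1(\nu)$ controls the squared Hellinger distance from $\nu$ to the translates of $\gamma$, with a dimension-free constant. For general $V$, estimates in $L^1$ were obtained for both deficits by A. Krist\'aly and A. P\^irvuceanu~\cite{KP}, and with the optimal exponent by J. M. Machado and J. P. G. Ramos~\cite{MR}. Their constants depend on $n$.

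A mixture of translates of $\gamma$ can have a small deficit while being far, in $W_2$ or in entropy, from every single translate. For this reason R. Eldan, J. Lehec and Y. Shenfeld~\cite{ELS} proposed to compare $\nu$ with mixtures. For $\mu=\gamma$ they found a probability measure $p$ such that $W_2^3(\nu,p*\gamma)\le15\sqrt n\,L_1(\nu)$. They asked~\cite[Question~7]{ELS} whether there is always a discrete $p$, with Shannon entropy $S(p)$, such that
\begin{equation}\label{question}
S(p)\le C\,L_1(\nu)\qquad\text{and}\qquad W_2^2(\nu,p*\gamma)\le C\,L_1(\nu)
\end{equation}
for a universal $C$. D. Mikulincer~\cite{Mik} bounded both deficits from below by a multiple of $\min\{H,H^{3/2}/\sqrt n\}$, where $H=H(\nu|p*\gamma)$ for some $p$, and asked whether the dimension can be removed for $T_1$ as well. To our knowledge these questions were open.

\bigskip
\noindent{\bf Plan of the paper and main results}

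\smallskip

Let $U=V-R|x|^2/2$, a convex function. For $s>0$ and $a\in\R^n$ consider the probability measure
$$
d\mu_{s,a}(x)\ \propto\ \exp\Big(-\frac{U(x)}s-\frac{R|x|^2}{2s^2}+a\cdot x\Big)\,dx .
$$
The $\mu_{1,a}$ are the exponential tilts of $\mu$, and $\gamma_{s,a}$ is the Gaussian measure with mean $s^2a$ and covariance $s^2\,\Id$. A {\it decomposition} of $\nu$ is a finite or countable convex combination $\nu=\sum_kp_k\nu_k$ of probability measures, with $p_k>0$ and $S(p)=-\sum_kp_k\log p_k<\infty$. Taking infima over decompositions and over vectors $a_k$, we set
\begin{align*}
\cE_s(\nu)&=\inf\Big\{S(p)+\sum_kp_k\,H(\nu_k|\mu_{s,a_k})\Big\},\\
\cI_s(\nu)&=\inf\Big\{S(p)+\frac{s^2}{2R}\sum_kp_k\,I(\nu_k|\mu_{s,a_k})\Big\}.
\end{align*}
The logarithmic Sobolev inequality for $\mu_{s,a}$ gives $\cI_s\ge\cE_s$. Both quantities vanish only on the measures $\mu_{s,a}$. In the whole paper
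$$
c=1/4000 .
$$

In Section~\ref{sec-lsi} we state a coupling inequality, Theorem~\ref{thm-coupling}, on which all our results rest. We deduce (Theorem~\ref{thm-lsi}) that
$$
L_s(\nu)\ge c\,\cI_s(\nu),\qquad\text{and moreover}\quad L_s(\nu)\le\cI_s(\nu)\quad\text{if }\mu=\gamma .
$$

Section~\ref{sec-tal} contains the main result, Theorem~\ref{thm-tal}. It introduces a functional $\cD_s\ge s\,\cE_s$ of the same kind and shows that, for every $V$ as above,
$$
c\,\cD_s(\nu)\le T_s(\nu)\le\cD_s(\nu).
$$
Hence $c\,\cD_\lambda(\nu)$ can be added to the left-hand side of~\eqref{bgg}, and no valid remainder exceeds this one by more than the factor $1/c$.

In Section~\ref{sec-stab} we prove~\eqref{question}, also in relative entropy, for both deficits and for general $V$. We then extend the dimension-free estimate of~\cite{DEFFL} to general $V$ and to the Talagrand inequality.

We have not optimised $c$, and we do not consider the Brascamp-Lieb inequalities of~\cite{BGG}.

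\bigskip
\noindent{\it Notation}: a measure and its Lebesgue density are given the same name. We write $\nu(g)=\int g\,d\nu$ and $h(\nu)=-\int\nu\log\nu\,dx$. The mean of $\nu$ is $m(\nu)$, its centred translate is $\bar\nu$, and $\var(\nu)=\int|x-m(\nu)|^2d\nu$. For a discrete random variable $Z$, $S(Z)$ is the Shannon entropy of its law. Note that $h(\mu)=\mu(V)$. If $H(\nu|\mu)<\infty$, then $\var(\nu)$, $\nu(V)$ and $h(\nu)$ are finite and $H(\nu|\mu)=\nu(V)-h(\nu)$. Since $\nu_k\le\nu/p_k$, every decomposition satisfies
\begin{equation}\label{mix}
\sum_kp_kH(\nu_k|\mu)=H(\nu|\mu)+\iota,\qquad\text{where}\quad\iota=\sum_kp_kH(\nu_k|\nu)\in[0,S(p)].
\end{equation}

\section{Logarithmic Sobolev inequalities}\label{sec-lsi}

\subsection{A general coupling inequality via stochastic localisation}

The next statement attaches a number $G$ to a measure $\rho$. By (i) and (ii), $G$ is controlled by the gap in either inequality. By (iii), it controls the distance from $\rho$ to $\mu$, up to a random translation of small entropy.

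\begin{thm}[Coupling inequality]\label{thm-coupling}
Let $\rho$ be a probability density on $\R^n$ with finite second moment and finite entropy $h(\rho)$. There exist $G\in[0,\infty]$ and random vectors $X\sim\rho$, $\xi\sim\mu$, $N\sim\gamma$, with $N$ independent of $X$, having the following properties.
\begin{enumerate}
\item[(i)] For every $s>0$ such that $\E V(sX)<\infty$,
$$
sG+\frac R2\,\E|sX-\xi|^2\le\E V(sX)-\mu(V)-s\big(h(\rho)-h(\mu)\big)+n(1-s).
$$
\item[(ii)] If $\sqrt\rho\in H^1(\R^n)$, then $G=-\E[\nabla\log\rho(X)\cdot\xi]-n+h(\rho)-h(\mu)$.
\item[(iii)] If $G<\infty$, there is a Borel map $\zeta:\R^n\to\R^n$ with countable range such that $Z=\zeta(X+N/\sqrt R)$ satisfies
$$
S(Z)+\frac R9\,\E|X-\xi-Z|^2\le362\,G .
$$
\end{enumerate}
\end{thm}

The proof is given in Appendices~\ref{app-A} and~\ref{app-B}. The coupling is obtained by running the stochastic localisations of $\rho$ and $\mu$ with one Brownian motion. This device is due to R. Eldan~\cite[Sect.~5]{Eld}, and was used for entropy inequalities in~\cite{EM}. When $\mu=\gamma$ it is the F\"ollmer coupling of~\cite{Leh,ELS}, and $G$ is the lower bound on the Talagrand deficit from which~\cite{Mik} starts. The new point is~(iii). We show that $X-\xi$ is close to a function of a single Gaussian observation of $X$, that this function carries information at most $24\,G$ through a Gaussian channel, and that it can therefore be quantised at a cost proportional to $G$.

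We shall always use the theorem in the following way. Given $s>0$ and $\nu$ with $H(\nu|\mu)<\infty$, apply it to the image $\rho$ of $\nu$ under $x\mapsto x/s$. Then $sX\sim\nu$ and $h(\rho)=h(\nu)-n\log s$, so (i) gives
\begin{equation}\label{GT}
sG\le T_s(\nu)<\infty .
\end{equation}
Let $z_k$ be the values which $Z$ takes with positive probability $p_k$, write $Z=z_K$, and let $\nu_k$ be the law of $sX$ given $K=k$. We call $\nu=\sum_kp_k\nu_k$ the {\it decomposition given by Theorem~\ref{thm-coupling}}. It satisfies
\begin{equation}\label{SP}
S(p)+P\le362\,G,\qquad\text{where}\quad P=\frac R9\,\E|X-\xi-Z|^2 .
\end{equation}

We also recall a standard consequence of the variational formula for the entropy:
\begin{equation}\label{DV}
\text{if }\ \int e^{\theta\cdot x}d\bar\pi\le e^{\sigma^2|\theta|^2/2}\ \text{ for all }\theta\in\R^n,\quad\text{then}\quad|m(\pi')-m(\pi)|^2\le2\sigma^2H(\pi'|\pi).
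\end{equation}

\subsection{The dimensional logarithmic Sobolev inequality with a remainder}

\begin{thm}\label{thm-lsi}
Let $\nu$ be a probability measure with $H(\nu|\mu)<\infty$ and $\sqrt\nu\in H^1(\R^n)$. Then for all $s>0$
$$
L_s(\nu)\ge c\,\cI_s(\nu)\ge c\,\cE_s(\nu).
$$
If $\mu=\gamma$ and $R=1$, then also $L_s(\nu)\le\cI_s(\nu)$.
\end{thm}

The assumptions on $\nu$ hold for the measures $g^2\mu$ with $g\in\mathcal C^1_c$ considered in~\cite[Cor.~1.4]{BGG}. For $\mu=\gamma$ they amount to $I(\nu|\gamma)<\infty$.

\begin{proof}
Assume $L_s(\nu)<\infty$ and take the decomposition given by Theorem~\ref{thm-coupling}. The vector field in the definition of $L_s$ is $\nabla V+s\nabla\log\nu$. Its value at $sX$ is
$$
v=\nabla V(sX)+\nabla\log\rho(X),
$$
which is thus square integrable. Integration by parts gives $\E[\nabla\log\rho(X)\cdot X]=-n$, so (ii) reads
$$
G=\E\big[(v-\nabla V(sX))\cdot(sX-\xi)\big]+n(s-1-\log s)+h(\nu)-h(\mu).
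$$
Now $-\nabla V(sX)\cdot(sX-\xi)\le V(\xi)-V(sX)-\frac R2|sX-\xi|^2$. Completing the square, we get
\begin{equation}\label{GL}
G+\frac1{2R}\,\E\big|v-R(sX-\xi)\big|^2\le L_s(\nu).
\end{equation}

Let $q_k(x)=\mathbb P\big(\zeta(x+N/\sqrt R)=z_k\big)$. This function is smooth and positive, and the law of $X$ given $K=k$ is $q_k\rho/p_k$. Moreover $\nabla\log q_k(x)=\sqrt R\;\E[N\,|\,\zeta(x+N/\sqrt R)=z_k]$, so $|\nabla\log q_k|^2\le2R\log(1/q_k)$ by~\eqref{DV}. Since conditioning decreases the Shannon entropy,
\begin{equation}\label{qk}
\frac1{2R}\,\E|\nabla\log q_K(X)|^2\le\E\log\frac1{q_K(X)}\le S(p).
\end{equation}

Choose $a_k=Rz_k/s$. Then
$$
s\,\Big(\nabla\log\frac{\nu_k}{\mu_{s,a_k}}\Big)(sx)=\nabla\log\rho(x)+\nabla\log q_k(x)+\nabla V(sx)-Rsx+Rx-Rz_k .
$$
For $x=X$ and $k=K$ the right-hand side is
$$
\big[v-R(sX-\xi)\big]+R\,[X-\xi-Z]+\nabla\log q_K(X).
$$
By~\eqref{GL},~\eqref{qk} and the Minkowski and Cauchy-Schwarz inequalities,
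$$
\frac{s^2}{2R}\sum_kp_kI(\nu_k|\mu_{s,a_k})\le\Big(\sqrt{L_s(\nu)-G}+\sqrt{9P/2}+\sqrt{S(p)}\Big)^2\le\frac{13}2\big(L_s(\nu)-G+P+S(p)\big).
$$
Add $S(p)$ and use~\eqref{SP} and $G\le L_s(\nu)$. This gives $\cI_s(\nu)\le\frac{15}2\cdot362\,L_s(\nu)=2715\,L_s(\nu)$.

For the converse, which extends~\cite[Prop.~5]{ELS}, let $\mu=\gamma$. Expanding the squares shows that, for every $a$,
$$
L_s(\nu)=\frac{s^2}2\int|\nabla\log\nu|^2d\nu+h(\nu)-n-\frac n2\log(2\pi s^2)=\frac{s^2}2I(\nu|\gamma_{s,a})-H(\nu|\gamma_{s,a}).
$$
By convexity of the Fisher information and~\eqref{mix}, any decomposition then satisfies
$$
L_s(\nu)\le S(p)+\sum_kp_kL_s(\nu_k)\le S(p)+\frac{s^2}2\sum_kp_kI(\nu_k|\gamma_{s,a_k}).
$$
Taking the infimum ends the proof.
\end{proof}

\begin{remark}
Let $\mathcal J=\int(\nabla\log\nu)^{\otimes2}d\nu$. Dembo's inequality states that $\frac12\log\det\mathcal J+h(\nu)-h(\gamma)\ge0$. Its left-hand side is the Gaussian deficit $L_1$ of the image of $\nu$ under $\mathcal J^{1/2}$. Theorem~\ref{thm-lsi} therefore gives a remainder of optimal order in this matrix inequality too.
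\end{remark}

\section{Talagrand inequalities}\label{sec-tal}

The remainder involves two further quantities. The first is the maximal covariance
$$
\MC(\pi,\mu)=\max\big\{\E[M\cdot(\xi-m(\mu))]\ :\ M\sim\pi,\ \xi\sim\mu\big\}\ \ge0 .
$$
For $\mu=\gamma$ it is the analogue, for a measure $\pi$, of the Gaussian mean width of a set. The second depends only on the entropy and on moments:
$$
\Phi_s(\nu)=F_s(\nu)-\frac R2|m(\nu)-m(\mu)|^2+\frac R2(s-1)\Big(\var(\mu)-\frac{\var(\nu)}s\Big).
$$
For instance $\Phi_1(\nu)=H(\nu|\mu)-\frac R2|m(\nu)-m(\mu)|^2$. Taking the infimum over all decompositions of $\nu$, let
$$
\cD_s(\nu)=\inf\Big\{s\,S(p)+\sum_kp_k\Phi_s(\nu_k)+R\;\MC\Big(\sum_kp_k\delta_{m(\nu_k)},\mu\Big)\Big\}.
$$

\begin{thm}[Dimensional Talagrand inequality with a remainder of optimal order]\label{thm-tal}
For all probability measures $\nu$ with $H(\nu|\mu)<\infty$ and all $s>0$,
\begin{equation}\label{twosided}
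c\,s\,\cE_s(\nu)\ \le\ c\,\cD_s(\nu)\ \le\ T_s(\nu)\ \le\ \cD_s(\nu).
\end{equation}
In particular, for $\lambda$ as in~\eqref{lambda},
\begin{equation}\label{main}
\frac R2W_2^2(\nu,\mu)+c\,\cD_\lambda(\nu)\le\nu(V)-\mu(V)+n-n\exp\Big[\frac1n\big(\nu(V)-\mu(V)-H(\nu|\mu)\big)\Big],
\end{equation}
and this inequality is reversed when $c$ is replaced by $1$.
\end{thm}

Consequently~\eqref{main} is strictly stronger than~\eqref{bgg} for every $\nu$ for which~\eqref{bgg} is not an equality. For $\mu=\gamma$ and $s=1$, Lemma~\ref{lem-phi} below shows that the deficit $H(\nu|\gamma)-\frac12W_2^2(\nu,\gamma)$ is equivalent to
$$
\inf\Big\{S(p)+\sum_kp_kH(\bar\nu_k|\gamma)+\MC\Big(\sum_kp_k\delta_{m(\nu_k)},\gamma\Big)\Big\}.
$$
So the deficit is small exactly when $\nu$ is a mixture of nearly Gaussian pieces whose centres have small entropy and small width.

\subsection{Tensorisation and comparison with earlier results}

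By the last inequality in~\eqref{twosided}, every lower bound on the Talagrand deficit, including those of~\cite{BGG,CE,Mik,MR}, is at most $\cD_1(\nu)$. Also $T_s$ is additive on product measures. Hence the value of $\cD_s$ for $\nu^{\otimes j}$ relative to $\mu^{\otimes j}$ lies between $c\,j\,\cD_s(\nu)$ and $j\,\cD_s(\nu)/c$. The remainder thus keeps the linear growth in $j$ which was one of the aims of~\cite{BGG}.

The gain can be arbitrarily large. Let $\mu=\gamma$ and $\nu=p*\gamma$, with $p$ uniform on $\{-b,b\}^n$ and $b$ large. Then $1\le\lambda\le2$, so the improvement of~\eqref{bgg} over the classical inequality is $T_1-T_\lambda=n(\lambda-1-\log\lambda)\le n(1-\log2)$. The bound of~\cite{CE} is at most a multiple of $W_1(\nu,\gamma)\le b\sqrt n$, distances in $L^1$ are bounded, and the distance to Gaussian mixtures is zero. On the other hand, coupling $p$ with the signs of the coordinates of $\xi\sim\gamma$ gives
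$$
\cD_\lambda(\nu)\ge T_\lambda(\nu)=\MC(\nu,\gamma)-n\lambda\ge n\big(b\sqrt{2/\pi}-2\big).
$$

\subsection{Proof of Theorem~\ref{thm-tal}}

We shall use the identity
\begin{equation}\label{WC}
W_2^2(\nu,\mu)=|m(\nu)-m(\mu)|^2+\var(\nu)+\var(\mu)-2\,\MC(\nu,\mu).
\end{equation}
The first inequality in~\eqref{twosided} follows from the next lemma.

\begin{lemma}\label{lem-phi}
Let $H(\nu|\mu)<\infty$ and $s>0$. There is $a\in\R^n$ such that $m(\mu_{s,a})=m(\nu)$, and then $\Phi_s(\nu)\ge sH(\nu|\mu_{s,a})$. Equality holds if $\mu=\gamma$ and $R=1$.
\end{lemma}

\begin{proof}
The measure $\mu_{s,0}$ has full support and Gaussian tails. Its log-Laplace transform is therefore smooth and superlinear, so its gradient $a\mapsto m(\mu_{s,a})$ is onto.

If $\rho$ is the image of $\nu$ under $x\mapsto x/s$, then~\eqref{WC} and~\eqref{GT} give $\Phi_s(\nu)=T_s(\nu)+\frac{Rs}2W_2^2(\bar\rho,\bar\mu)\ge0$. Next, both $\Phi_s(\nu)$ and $sH(\nu|\mu_{s,a})$ are equal to $\nu(U)+\frac R{2s}\nu(|x|^2)-s\,h(\nu)$ plus a function of $m(\nu)$. Their difference thus takes the same value at $\nu$ and at $\mu_{s,a}$:
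$$
\Phi_s(\nu)-sH(\nu|\mu_{s,a})=\Phi_s(\mu_{s,a})\ge0 .
$$
In the Gaussian case a direct computation gives $\Phi_s(\gamma_{s,a})=0$.
\end{proof}

Now consider any decomposition of $\nu$, and set
$$
m_k=m(\nu_k),\qquad\pi=\sum_kp_k\delta_{m_k},\qquad Q=\frac1{2s}\sum_kp_k\var(\nu_k)+\frac s2\var(\mu).
$$
By~\eqref{mix} we have $\sum_kp_kF_s(\nu_k)=F_s(\nu)+s\iota$. Moreover
$$
\sum_kp_k\big(|m_k-m(\mu)|^2+\var(\nu_k)\big)=|m(\nu)-m(\mu)|^2+\var(\nu).
$$
Together with~\eqref{WC}, this yields
\begin{equation}\label{identity}
\sum_kp_k\Phi_s(\nu_k)=T_s(\nu)+s\iota+R\big(Q-\MC(\nu,\mu)\big).
\end{equation}
Let $(K',X',\xi')$ be any triple such that $K'\sim p$, $\xi'\sim\mu$, and $X'\sim\nu_k$ given $K'=k$. Expanding the square, we find
\begin{equation}\label{triple}
\E\big[X'\cdot(\xi'-m(\mu))\big]=\E\big[m_{K'}\cdot(\xi'-m(\mu))\big]+Q-\frac s2\,\E\Big|\frac{X'-m_{K'}}s-(\xi'-m(\mu))\Big|^2 .
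\end{equation}

\medskip
\noindent{\bf Upper bound on $T_s$.} Take $(X',\xi')$ optimal for $\MC(\nu,\mu)$, and draw $K'$ with conditional probabilities $p_k\nu_k(X')/\nu(X')$. Then~\eqref{triple} gives $\MC(\nu,\mu)\le\MC(\pi,\mu)+Q$. By~\eqref{identity},
$$
T_s(\nu)\le\sum_kp_k\Phi_s(\nu_k)+R\,\MC(\pi,\mu),
$$
whence $T_s(\nu)\le\cD_s(\nu)$.

\medskip
\noindent{\bf Lower bound on $T_s$.} Take the decomposition given by Theorem~\ref{thm-coupling}, and let $\rho_k$ and $\mu_k$ be the laws of $X$ and $\xi$ given $K=k$. Choose $(K',\xi')$ so that $(m_{K'},\xi')$ is optimal for $\MC(\pi,\mu)$, and let $\mu_k'$ be the law of $\xi'$ given $K'=k$. Given $K'=k$, couple $X'\sim\nu_k$ with $\xi'$ so as to minimise the conditional expectation of the square in~\eqref{triple}, and call $w_k^2$ the minimum. Then
\begin{equation}\label{Clow}
\MC(\nu,\mu)\ge\MC(\pi,\mu)+Q-\frac s2\sum_kp_kw_k^2 .
\end{equation}
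Among all translations, matching the means minimises $W_2$. By the triangle inequality,
$$
w_k\le W_2(\bar\rho_k,\bar\mu)+W_2(\mu,\mu_k')\le\E\big[|X-z_k-\xi|^2\,\big|\,K=k\big]^{1/2}+W_2(\mu_k,\mu)+W_2(\mu,\mu_k').
$$
Both $\sum_kp_k\mu_k$ and $\sum_kp_k\mu'_k$ are decompositions of $\mu$. So the classical Talagrand inequality and~\eqref{mix} give $R\sum_kp_kW_2^2(\mu_k,\mu)\le2S(p)$, and likewise for $\mu_k'$. By the Minkowski and Cauchy-Schwarz inequalities,
$$
R\sum_kp_kw_k^2\le\big(3\sqrt P+2\sqrt{2S(p)}\big)^2\le17\big(P+S(p)\big).
$$
Insert this and~\eqref{Clow} in~\eqref{identity}, then use $\iota\le S(p)$,~\eqref{SP} and~\eqref{GT}:
\begin{align*}
s\,S(p)+\sum_kp_k\Phi_s(\nu_k)+R\,\MC(\pi,\mu)&\le T_s(\nu)+2s\,S(p)+\frac{17}2s\big(P+S(p)\big)\\
&\le T_s(\nu)+\frac{21}2\cdot362\,sG\ \le\ 3802\,T_s(\nu).
\end{align*}
This proves~\eqref{twosided}, and~\eqref{main} is the case $s=\lambda$.\qed

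\section{Applications to stability}\label{sec-stab}

In this section $s>0$ is fixed, and $\delta$ denotes either $L_s(\nu)$, for $\nu$ as in Theorem~\ref{thm-lsi}, or $T_s(\nu)/s$, for $\nu$ as in Theorem~\ref{thm-tal}. For $s=1$ these are the classical deficits.

\subsection{Distance to mixtures}

\begin{coro}\label{cor-mix}
There is a finite or countable mixture $\hat\nu=\sum_kp_k\mu_{s,a_k}$ such that
$$
S(p)+\max\Big\{H(\nu|\hat\nu),\ \frac R{2s^2}W_2^2(\nu,\hat\nu)\Big\}\le4000\,\delta .
$$
\end{coro}

\begin{proof}
The proofs of Theorems~\ref{thm-lsi} and~\ref{thm-tal} exhibit a decomposition and vectors $a_k$ with $S(p)+\sum_kp_kH(\nu_k|\mu_{s,a_k})\le\delta/c$. The measures $\mu_{s,a}$ satisfy the Talagrand inequality with constant $R/s^2$, and both $H$ and $W_2^2$ are jointly convex.
\end{proof}

For $\mu=\gamma$ and $s=1$ this proves~\eqref{question}, and answers the question of~\cite{Mik} on the Talagrand deficit.

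\subsection{Distance to a single measure}

\begin{coro}\label{cor-hel}
We have
$$
\inf_a\Big(-2\log\int\sqrt{\nu\,\mu_{s,a}}\,dx\Big)\le\cE_s(\nu)\le4000\,\delta .
$$
In particular
\begin{equation}\label{hellinger}
\frac14\inf_a\|\nu-\mu_{s,a}\|_{L^1}^2\le\inf_a\int\big(\sqrt\nu-\sqrt{\mu_{s,a}}\big)^2dx\le4000\,\delta .
\end{equation}
\end{coro}

\begin{proof}
For any decomposition, any $a_k$ and any $k$, the bound $\nu\ge p_k\nu_k$ and the Jensen inequality give
$$
-2\log\int\sqrt{\nu\,\mu_{s,a_k}}\,dx\le\log\frac1{p_k}-2\log\int\sqrt{\nu_k\,\mu_{s,a_k}}\,dx\le\log\frac1{p_k}+H(\nu_k|\mu_{s,a_k}).
$$
Average over $k$. Then~\eqref{hellinger} follows from $1-x\le-\log x$ and the Cauchy-Schwarz inequality.
\end{proof}

Since $\mu_{s,a}$ leaves every compact set as $|a|\to\infty$, this also shows that $\cE_s$ vanishes only on the measures $\mu_{s,a}$. For $\delta=L_1(\nu)$ the bound~\eqref{hellinger} extends to all $\nu$ with $I(\nu|\mu)<\infty$, by cutting off $\sqrt f$ and using the lower semicontinuity of $H$.

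For $\mu=\gamma$ and $\delta=L_1(\nu)$, inequality~\eqref{hellinger} is the theorem of~\cite{DEFFL}, with another proof and constant. For $\mu=\gamma$ and $\delta=T_1(\nu)$ it removes the dimension from the $L^1$ estimate of~\cite{MR}. For general $V$ the estimates of~\cite{KP,MR} use translates of $\mu$, whereas ours uses tilts. This change is necessary.

\begin{remark}
No dimension-free $L^1$ estimate holds with translates. Let $R=1$, $n=j+1$ and $\kappa=j^{-2/3}$. Let $\mu$ have density proportional to $\exp(-x^2/2-j\kappa x-|y|^2/2)$ on the convex set
$$
\big\{(x,y)\in\R\times\R^j\ :\ \max_i|y_i|\le(1+\kappa x)/j\big\},
$$
and let $\nu\propto e^x\mu$. The first marginal of $\mu$ is proportional to $e^{-x^2/2}\theta_j(x)$, where $0\le\theta_j\le1$ and $\theta_j\to1$ pointwise because $j\kappa^2\to0$. So the first marginals of $\mu$ and $\nu$ tend to unit Gaussians with means $0$ and $1$. We have $I(\nu|\mu)=1$, $H(\nu|\mu)\to1/2$ and $W_2(\nu,\mu)\ge\nu(x)-\mu(x)\to1$, so both deficits tend to $0$.

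Suppose that $\|\nu-\mu(\cdot-z)\|_{L^1}\to0$ along a subsequence, with $z$ depending on $j$. Then the first coordinate $z_0$ of $z$ tends to $1$. Given $x$, the measure $\nu$ is asymptotically uniform on a cube, and the support of $\mu(\cdot-z)$ covers a fraction at most $(1-\kappa z_0/(1+\kappa x))_+^j$ of this cube. This tends to $0$ because $j\kappa\to\infty$, a contradiction. To have $V\in\mathcal C^2$, replace the constraint by the penalty $M_j\sum_{i,\pm}(\pm y_i-(1+\kappa x)/j)_+^3$ with $M_j$ large enough.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm-coupling}}\label{app-A}

Multiplying $X$, $\xi$ and $Z$ by $\sqrt R$, we may assume $R=1$. We write $\MI$ for mutual information and $\|\cdot\|$ for the $L^2$ norm of a random vector. For a probability measure $\pi$ with finite second moment, let $\pi_{t,y}\propto e^{y\cdot x-t|x|^2/2}\pi$ and $b^\pi_t(y)=m(\pi_{t,y})$. We use three known facts.

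\begin{itemize}
\item {\it Filtering} (see~\cite[Chap.~7]{LS} and~\cite{KL}). Let $X\sim\pi$, let $B$ be an independent Brownian motion, and let $Y_t=tX+B_t$. Then $Y$ is Markov, the law of $X$ given $(Y_r)_{r\le t}$ is $\pi_{t,Y_t}$, and $Y_t-\int_0^tb_r^\pi(Y_r)\,dr$ is a Brownian motion in the filtration of $Y$.
\item {\it The I-MMSE formula}~\cite{GSV}. If $\Theta\in L^2$ and $N\sim\gamma$ are independent, then
$$
\MI(\Theta;\sqrt\tau\,\Theta+N)=\frac12\int_0^\tau\big\|\Theta-\E[\Theta\,|\,\sqrt r\,\Theta+N]\big\|^2dr .
$$
\item {\it The Brascamp-Lieb inequality}~\cite[Sect.~4.9]{BGL}. It gives $\nabla b_t^\mu(y)={\rm Cov}(\mu_{t,y})\le\Id/(1+t)$ for all $y$. Hence $b^\mu_t$ is $(1+t)^{-1}$-Lipschitz, and $\mu_{t,y}$ satisfies the hypothesis of~\eqref{DV} with $\sigma^2=1/(1+t)$.
\end{itemize}

\noindent{\bf The coupling.} Let $X\sim\rho$, $Y_t=tX+B_t$ and $N=B_1$. Let $(\cF_t)$ be the filtration of $Y$, and set
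$$
m_t=\E[X|\cF_t]=b_t^\rho(Y_t),\qquad W_t=Y_t-\int_0^tm_r\,dr .
$$
Let $\tilde Y$ be the strong solution of $d\tilde Y_t=b_t^\mu(\tilde Y_t)\,dt+dW_t$ with $\tilde Y_0=0$. By uniqueness in law and the filtering facts for $\mu$, the limit $\xi=\lim_{t\to\infty}\tilde Y_t/t$ exists and has law $\mu$, and $\tilde B_t=\tilde Y_t-t\xi$ is a Brownian motion independent of $\xi$.

The future of $\tilde Y$ after time $t$ is a function of $\tilde Y_t$ and of increments of $W$ which are independent of $\cF_t$. So it has the same law given $\cF_t$ as given $(\tilde Y_r)_{r\le t}$. In other words,
\begin{equation}\label{markov}
\text{given }\cF_t,\quad\xi\sim\mu_{t,\tilde Y_t}\ \text{ and }\ (\tilde B_r-\tilde B_t)_{r\ge t}\ \text{ is an independent Brownian motion.}
\end{equation}
In particular $\tilde m_t:=\E[\xi|\cF_t]=b^\mu_t(\tilde Y_t)$. We define
$$
u=X-\xi,\qquad u_t=\E[u|\cF_t]=m_t-\tilde m_t,\qquad\omega(t)=\|u-u_t\|^2,\qquad G=\frac12\int_0^\infty\omega(t)\,dt .
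$$
The function $\omega$ decreases to $0$, and $Y_t-\tilde Y_t=\int_0^tu_r\,dr$.

\medskip
\noindent{\bf Proof of (i) and (ii).} Set
$$
\alpha(t)=\|X-m_t\|^2,\qquad\tilde\alpha(t)=\|\xi-\tilde m_t\|^2,\qquad\beta(t)=\E[(X-m_t)\cdot(\xi-\tilde m_t)],
$$
so that $\omega=\alpha+\tilde\alpha-2\beta$. Comparison with the estimators $Y_t/t$ and $\tilde Y_t/t$ gives $\alpha(t),\tilde\alpha(t)\le n/t$. Let $h_t$ and $\tilde h_t$ be the entropies of the laws of $Y_t/t$ and $\tilde Y_t/t$. The I-MMSE formula reads
\begin{equation}\label{ht}
h_t=\frac n2\log\frac{2\pi e}t+\frac12\int_0^t\alpha(r)\,dr,\qquad\tilde h_t=\frac n2\log\frac{2\pi e}t+\frac12\int_0^t\tilde\alpha(r)\,dr .
\end{equation}
As $t\to\infty$ we have $h_t\to h(\rho)$ and $\tilde h_t\to h(\mu)$. Indeed convolution increases the entropy, and the entropy is upper semicontinuous for $W_2$. By~\eqref{ht}, the nonnegative function $2n/r-\alpha(r)-\tilde\alpha(r)$ is then integrable on $[1,\infty)$. So there is a sequence $t_j\to\infty$ along which $t\,(\alpha+\tilde\alpha)(t)\to2n$.

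Let $\eta_t=Y_t-tm_t$ and $\tilde\eta_t=\tilde Y_t-t\tilde m_t$. Since $W_t=B_t+\int_0^t(X-m_r)\,dr$,
$$
\tilde\eta_t=B_t+\int_0^t(X-m_r)\,dr+\int_0^t(\tilde m_r-\tilde m_t)\,dr .
$$
As $\beta(r)=\E[X\cdot(\xi-\tilde m_r)]$, it follows that $\E[\tilde\eta_t\cdot X]=\int_0^t(\alpha-\beta)\,dr+t\beta(t)$. In the same way, $W_t=\tilde B_t+\int_0^t(\xi-\tilde m_r)\,dr$ gives $\E[\eta_t\cdot\xi]=\int_0^t(\tilde\alpha-\beta)\,dr+t\beta(t)$. With~\eqref{ht} we obtain
\begin{equation}\label{key}
\E[\tilde\eta_t\cdot X]-h_t+\tilde h_t=\E[\eta_t\cdot\xi]+h_t-\tilde h_t=\frac12\int_0^t\big(\omega(r)-\omega(t)\big)dr+\frac t2(\alpha+\tilde\alpha)(t).
\end{equation}
By monotone convergence, the right-hand side tends to $G+n$ along $(t_j)$.

If $\sqrt\rho\in H^1$, integration by parts against $\rho_{t,y}$ shows that $\eta_t=-\E[\nabla\log\rho(X)|\cF_t]$. This martingale converges in $L^2$ to $-\nabla\log\rho(X)$, because $X=\lim Y_t/t$. So~\eqref{key} gives (ii).

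For (i), let $e^{-V_t}$ be the density of $\xi_t=\tilde Y_t/t=\xi+\tilde B_t/t$. Then $\nabla V_t(x)=t\,(x-b_t^\mu(tx))$, so that $\nabla V_t(\xi_t)=\tilde\eta_t$ and $\He{V_t}\ge\frac t{1+t}\,\Id$. Also $\tilde\eta_t=\E[\tilde B_t|\cF_t]$, whence $\E[\tilde\eta_t\cdot\xi_t]=\E[\tilde B_t\cdot\xi_t]=n$. Taking expectations in the convexity inequality for $V_t$ at the point $\xi_t$, we get
\begin{equation}\label{convex}
\E V_t(sX)-\tilde h_t\ge s\,\E[\tilde\eta_t\cdot X]-n+\frac t{2(1+t)}\|sX-\xi_t\|^2 .
\end{equation}
Now $V_t\to V$ pointwise and $V_t\ge\min V$. For $t\ge1$ and $\theta=t^{-1/2}$,
$$
e^{-V_t(x)}=(2\pi)^{-n/2}\int e^{-V((1-\theta)x+\theta z)-|x-z|^2/2}\,dz .
$$
Restricting to $|z|\le1$ and using the convexity of $V$ gives $V_t(x)\le V_+(x)+C(1+|x|^2)$, with $C$ independent of $t$. Hence $\E V_t(sX)\to\E V(sX)$ by dominated convergence. Letting $t=t_j\to\infty$ in~\eqref{convex} and using~\eqref{key} proves (i).

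\medskip
\noindent{\bf Proof of (iii).} Let $D=\int_0^1\omega(t)\,dt\le2G$.

\smallskip
\noindent{\bf Step 1: $u$ is close to a function of $Y_1$.} For each $y$ the map $a\mapsto b_1^\rho(y)-b_1^\mu(y-a)$ is $\frac12$-Lipschitz. Its fixed point $a(y)$ is a Borel function of $y$. Set $A=a(Y_1)$ and $\hat u=\int_0^1u_r\,dr$. Since $\tilde Y_1=Y_1-\hat u$,
$$
A=b_1^\rho(Y_1)-b_1^\mu(Y_1-A),\qquad u_1=b_1^\rho(Y_1)-b_1^\mu(Y_1-\hat u).
$$
Thus $|A-u_1|\le\frac12|A-\hat u|\le\frac12|A-u_1|+\frac12|u_1-\hat u|$, that is, $|A-u_1|\le|u_1-\hat u|$. By orthogonality,
\begin{equation}\label{uA}
\|u-A\|^2=\omega(1)+\|u_1-A\|^2\le\omega(1)+\int_0^1\|u_1-u_r\|^2dr=D .
\end{equation}

\noindent{\bf Step 2: $A$ carries little information.} Let $\Xi=A+N'$, where $N'\sim\gamma$ is independent of $(X,B)$. We claim that
\begin{equation}\label{info}
\MI(A;\Xi)\le12\,D .
\end{equation}
For $t<1$ let $J(t)=\MI(\Xi;\cF_1\,|\,\cF_t)$. Since $Y$ is Markov and $A$ is a function of $Y_1$, the chain rule gives
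\begin{equation}\label{chain}
\MI(A;\Xi)=\MI(\cF_1;\Xi)=\MI(Y_t;\Xi)+J(t).
\end{equation}
The number $J(t)$ is the mean relative entropy of $\gamma(\cdot-A)$ with respect to the law of $\Xi$ given $\cF_t$. It can only increase if this law is replaced by another $\cF_t$-measurable one, such as $\gamma(\cdot-u_t)$. By~\eqref{uA},
\begin{equation}\label{J}
J(t)\le\tfrac12\|A-u_t\|^2\le D+\omega(t).
\end{equation}

It remains to bound $\MI(Y_t;\Xi)$. The vector $Y_t-tY_1=B_t-tB_1$ is Gaussian with covariance $t(1-t)\,\Id$ and independent of $(Y_1,\Xi)$. So $Y_t$ is a Gaussian observation of $Y_1$ with parameter $\tau=t/(1-t)$, and $\MI(Y_t;\Xi)=\MI(Y_1;Y_t)-\MI(Y_1;Y_t\,|\,\Xi)$. Apply the I-MMSE formula to both terms and subtract:
\begin{equation}\label{bridge}
\MI(Y_t;\Xi)=\frac12\int_0^t\frac{\|\Delta_r\|^2}{(1-r)^2}\,dr,\qquad\Delta_r=\E[Y_1|Y_r,\Xi]-\E[Y_1|Y_r].
\end{equation}
Consider the orthogonal projection $\Pi_r=\E[\,\cdot\,|\cF_r,\Xi]-\E[\,\cdot\,|\cF_r]$. We have $\Delta_r=\E[\Pi_rY_1|Y_r,\Xi]$, so
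$$
\|\Delta_r\|\le\|\Pi_rY_1\|\le\|\Pi_r\hat u\|+\|\Pi_r\tilde Y_1\| .
$$
Since $\Pi_r$ vanishes on $\cF_r$-measurable variables,
$$
\|\Pi_r\hat u\|\le\int_r^1\|u_t-u_r\|\,dt\le(1-r)\sqrt{\omega(r)} .
$$
Next, $\tilde Y_1=\tilde Y_r+(1-r)\xi+\tilde B_1-\tilde B_r$. By~\eqref{markov}, its law given $\cF_r$ satisfies the hypothesis of~\eqref{DV} with
$$
\sigma_r^2=\frac{(1-r)^2}{1+r}+1-r=\frac{2(1-r)}{1+r}.
$$
Apply~\eqref{DV} with $\pi'$ the law of $\tilde Y_1$ given $(\cF_r,\Xi)$ and take expectations. As $\tilde Y_1$ is $\cF_1$-measurable,
$$
\|\Pi_r\tilde Y_1\|^2\le2\sigma_r^2\,\MI(\Xi;\tilde Y_1\,|\,\cF_r)\le2\sigma_r^2J(r).
$$
For $r\le1/2$ these bounds and~\eqref{J} give
$$
\frac{\|\Delta_r\|^2}{2(1-r)^2}\le\omega(r)+\frac{4J(r)}{1-r^2}\le\frac{19}3\,\omega(r)+\frac{16}3\,D .
$$
Hence $\MI(Y_{1/2};\Xi)\le\frac{19}3D+\frac83D=9D$ by~\eqref{bridge}. Finally $\omega(1/2)\le2D$ by monotonicity, so $J(1/2)\le3D$. Then~\eqref{chain} proves~\eqref{info}.

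\smallskip
\noindent{\bf Step 3: quantisation.} By~\eqref{info} and Lemma~\ref{lem-quant} below, there is a countably valued Borel function $Z$ of $A$, hence of $Y_1=X+N$, such that $S(Z)+\frac18\|A-Z\|^2\le180\,D$. Since $|u-Z|^2\le9|u-A|^2+\frac98|A-Z|^2$, we conclude from~\eqref{uA} that
$$
S(Z)+\tfrac19\|u-Z\|^2\le181\,D\le362\,G .
$$
This completes the proof of Theorem~\ref{thm-coupling}.\qed

\section{A quantisation lemma}\label{app-B}

General one-shot coding theorems, such as~\cite{LEG}, turn a mutual information into a Shannon entropy at the price of an additive constant. We need a bound with no additive term, because the deficit may be small.

\begin{lemma}\label{lem-quant}
Let $A$ be a square integrable random vector in $\R^n$ and let $N'\sim\gamma$ be independent of $A$. There is a countably valued Borel function $Z$ of $A$ such that
$$
S(Z)+\tfrac18\,\E|A-Z|^2\le15\,\MI(A;A+N').
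$$
\end{lemma}

\begin{proof}
Put $d(a,z)=|a-z|^2/8$, $\ell(a)=-\log\E e^{-d(a,A)}\ge0$ and $\eps=\E\ell(A)$.

We first check that $\eps\le\MI(A;\Xi)$ for $\Xi=A+N'$, a bound due to D. Haussler and M. Opper~\cite{HO}. Let $g_a$ be the density of $a+N'$, and let $g=\E g_A$ and $\psi=\E\sqrt{g_A}$. The variable $g(\Xi)/\big(\psi(\Xi)\sqrt{g_A(\Xi)}\big)$ has mean $1$, so its logarithm has nonpositive mean. Using this, and then the Jensen inequality given $A$,
$$
\MI(A;\Xi)=\E\log\frac{g_A(\Xi)}{g(\Xi)}\ge-\E\log\frac{\psi(\Xi)}{\sqrt{g_A(\Xi)}}\ge-\E\log\int\psi\sqrt{g_A}\,dy=\eps .
$$
The last equality holds because $\int\sqrt{g_ag_z}\,dy=e^{-d(a,z)}$.

If $\eps=0$ then $A$ is constant, so assume $\eps>0$. For any probability weights $(w_k)$ and any discrete variable $K$ we have $S(K)\le\E\log(1/w_K)$. It is therefore enough to find points $z_k$, weights $w_k$ and a Borel index $K(a)$ such that
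$$
\Gamma(a)=d(a,z_{K(a)})+\log(1/w_{K(a)})\qquad\text{satisfies}\qquad\E\,\Gamma(A)\le15\,\eps .
$$
We use a random code. Let $z_1,z_2,\dots$ be independent copies of $A$, and let $\E_z$ denote expectation over them. By the Fubini theorem it suffices to prove the last bound on average over the code.

Let $K(a)$ be the first $k\ge1$ with $d(a,z_k)\le\ell(a)+\log2$. If $q$ is the probability that a given $k$ qualifies, then $e^{-\ell(a)}\le q+e^{-\ell(a)}/2$. So $\E_zK(a)=1/q\le2e^{\ell(a)}$. Since $k(k+1)\le2k^2$, the Jensen inequality gives
\begin{equation}\label{code}
\E_z\big[d(a,z_{K(a)})+\log\big(K(a)(K(a)+1)\big)\big]\le3\ell(a)+4\log2 .
\end{equation}
If $\eps\ge1/4$, take $w_k=1/(k(k+1))$. The average cost is then at most $3\eps+4\log2\le15\eps$.

If $\eps<1/4$, add a point $z_0$ with $\ell(z_0)\le\eps$. Take $w_0=1-\eps$ and $w_k=\eps/(k(k+1))$ for $k\ge1$, and redefine $K(a)=0$ when $\ell(a)<\frac12\log(1/\eps)$. There are two cases.
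\begin{itemize}
\item If $\ell(a)\ge\frac12\log(1/\eps)$, then $\ell(a)\ge\log2$, and~\eqref{code} gives
$$
\E_z\Gamma(a)\le3\ell(a)+4\log2+\log(1/\eps)\le9\ell(a).
$$
\item If $\ell(a)<\frac12\log(1/\eps)$, then $x:=\eps e^{\ell(a)}<\sqrt\eps<1/2$. Moreover $x\le\eps+x\,\ell(a)\le\eps+\ell(a)/2$, because $e^\ell\le1+\ell e^\ell$. Since $d(a,A)+d(z_0,A)\ge d(a,z_0)/2$,
$$
e^{-\ell(a)}\le\E\,e^{-d(a,A)-d(z_0,A)}+\E\big[1-e^{-d(z_0,A)}\big]\le e^{-d(a,z_0)/2}+\eps .
$$
Hence $d(a,z_0)\le2\ell(a)-2\log(1-x)\le2\ell(a)+4x\le4\ell(a)+4\eps$. As $\log(1/w_0)\le2\eps$, we get $\Gamma(a)\le4\ell(a)+6\eps$.
\end{itemize}
In both cases $\E_z\Gamma(a)\le9\ell(a)+6\eps$, and averaging over $A$ gives $15\,\eps$.
\end{proof}

\end{document}
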